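\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\newcommand{\La}{\Lambda}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Se}{\mathscr{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\bx}{\boxtimes}
\newcommand{\wP}{\widetilde{\Phi}}
\newcommand{\g}{\mathfrak{g}}

\title{Tilting does not always preserve $n$-representation infiniteness}
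\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\La$ be an $n$-representation infinite algebra. We determine which mutations of $\La$ are tilting with an $n$-representation infinite endomorphism algebra. Every irreducible mutation which keeps the global dimension at most $n$ has this property, and so does every silting object which keeps this bound and lies between two translates of $\La$. In general the bound is not sufficient. For every $n\geq9$, in characteristic zero, we construct $\La$ and a tilting module of projective dimension one whose endomorphism algebra has global dimension $n$ but is not $n$-representation infinite.
\end{abstract}

\maketitle

\section{Introduction}

Herschend, Iyama and Oppermann \cite{HIO} introduced $n$-representation infinite algebras as the analogue, in global dimension $n$, of path algebras of non-Dynkin quivers. The $(n+1)$-preprojective algebra $\widehat\La$ of such an algebra $\La$ is bimodule $(n+1)$-Calabi-Yau, and every graded bimodule $(n+1)$-Calabi-Yau algebra of Gorenstein parameter $1$ arises in this way (see \cite[Theorem 4.35]{HIO}). Hence a tilting object which preserves $n$-representation infiniteness also gives a derived equivalence between Calabi-Yau algebras.

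Several such objects are known. The $n$-APR tilting modules of \cite{IO} were treated in \cite[Theorem 2.13]{HIO}. Mizuno and Yamaura \cite[Theorems 3.1, 3.5]{MY} extended this to $m$-APR tilting modules for $1\leq m\leq n$, and lifted them to $\widehat\La$. The strongest result of this kind known to us is due to Tomonaga \cite{To}. It covers the left mutation of $\La$ at any projective module whose top has projective dimension less than $n$. In another direction, Iyama \cite[Proposition A.2]{KM} showed that all silting complexes over a symmetric order are tilting. All these results point to the following question, whose answer for $n=1$ is well known to be positive.

\medskip
\noindent\textbf{Question.} Let $\La$ be $n$-representation infinite and let $T$ be a tilting complex with $\gldim\End(T)\leq n$. Is $\End(T)$ $n$-representation infinite?
\medskip

We first give positive answers for large classes of objects $T$, which need only be assumed $n$-silting in the sense of Hanihara and Iyama \cite{HI} (Theorem \ref{main1}). They contain the results of \cite{MY} and \cite{To} quoted above. In particular, for an indecomposable projective module Tomonaga's hypothesis can be replaced by the necessary condition on the global dimension. For arbitrary mutations we give a necessary and sufficient condition (Proposition \ref{mutation}).

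Our main result is that the answer to the Question is negative, even for classical tilting modules.

\begin{thm}\label{main2}
Let $K$ have characteristic zero and let $n\geq9$. There are an $n$-representation infinite algebra $\La$ and a tilting $\La$-module $T$ of projective dimension one such that $\End_\La(T)$ has global dimension $n$ and is not $n$-representation infinite. Moreover, $T$ is a left mutation of $\La$.
\end{thm}

As a by-product, $\widehat\La$ is a Calabi-Yau algebra which is not semiprime, and it has a silting complex which is not tilting. We do not decide the Question for $2\leq n\leq8$ or in positive characteristic.

The construction uses mutation through exceptional objects \cite{Bo}, an exceptional cycle in the sense of \cite{BPP}, and the homogenized enveloping algebra of $\mathfrak{sl}_2$ \cite{LS}. The last ingredient provides a module which is orthogonal to all its later translates. The idea of looking for such one-sided behaviour was suggested by the examples of Jorgensen and \c{S}ega \cite{JS}.

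\bigskip
\noindent\textbf{Notations.}
We work over an algebraically closed field $K$ and put $D=\Hom_K(-,K)$. Modules are finitely generated right modules, and modules over path algebras are viewed as representations. We write $\DD(A)$ for $\DD^{\mathrm b}(\md A)$, and $\DD^{\leq0}$, $\DD^{\geq0}$ for the standard t-structure. An object \emph{is a module} if its cohomology lies in degree $0$. It is \emph{filtered by} a class of objects if it lies in the extension closure of that class. An object $N$ is \emph{exceptional} if $\RHom(N,N)=K$. The external tensor product over $K$ is written $\bx$, and $\Phi^\rr$ denotes the right adjoint of a functor $\Phi$.

\section{Preliminaries}

\subsection{$n$-representation infinite algebras}

Let $A$ be a finite dimensional algebra with $\gldim A\leq n$, and let $\nu$ be the Serre functor of $\DD(A)$. We put
\[
F:=\nu^{-1}[n],\qquad \tau:=\HH^0F^{-1},\qquad \tau^-:=\HH^0F.
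\]
The algebra and the integer $n$ will be clear from the object to which these functors are applied. We have $F\DD^{\leq0}\subset\DD^{\leq0}$ and $F^{-1}\DD^{\geq0}\subset\DD^{\geq0}$. Hence $\tau$ is left exact and $\tau^-$ is right exact on modules. Let
\[
\NN_A:=\{x\in\DD(A)\mid F^kx\text{ is a module for all }k\geq0\}.
\]
The algebra $A$ is \emph{$n$-representation infinite} if $A\in\NN_A$. Equivalently, $F^{-k}DA$ is a module for all $k\geq0$. In this case the $(n+1)$-preprojective algebra is $\widehat A=\bigoplus_{k\geq0}F^kA$. We call $x$ \emph{regular} if $F^kx$ is a module for all $k\in\mathbb Z$.

If $A_1$ is $n_1$-representation infinite and $A_2$ is $n_2$-representation infinite, then $A_1\otimes A_2$ is $(n_1+n_2)$-representation infinite, and $F(x\bx y)=Fx\bx Fy$ \cite[Theorem 2.10, Lemma 2.11]{HIO}.

\subsection{Silting objects}

An object $T\in\DD(A)$ is \emph{silting} if it generates $\DD(A)$ as a thick subcategory and $\Hom(T,T[j])=0$ for $j>0$. It is \emph{tilting} if this vanishing holds for all $j\neq0$. We write $T\geq U$ if $\Hom(T,U[j])=0$ for all $j>0$. On silting objects this relation is transitive \cite[Theorem 2.11]{AI}.

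Let $A=P\oplus Q$ be basic. If $P\to Q_0$ is a left $\add Q$-approximation with cone $P'$, then the \emph{left mutation} $P'\oplus Q$ is silting \cite[Theorem 2.31]{AI}. Right mutations are defined dually. A mutation is \emph{irreducible} if $P$ is indecomposable.

Following \cite{HI}, a silting object $T$ is \emph{$n$-silting} if $T\geq FT$. For a tilting object this means exactly that $\gldim\End(T)\leq n$.

\subsection{Hereditary algebras}

Over the path algebra of a connected acyclic non-Dynkin quiver we take $n=1$, and we use the following standard facts. The preprojective and the regular modules lie in $\NN$. Indecomposable preprojective and preinjective modules have no self-extensions and are directing. There are no non-zero maps from regular or preinjective modules to preprojective ones, nor from preinjective modules to regular ones.

For $r\geq2$, let $\Theta_r$ be the path algebra of the quiver with $r$ arrows from $u$ to $v$. Its indecomposable projective and injective modules are $P_u,P_v$ and $I_u,I_v$. Every indecomposable regular $\Theta_r$-module has self-extensions. Every indecomposable preprojective module has a non-zero map to a regular module, and every indecomposable preinjective module has a non-zero map from one.

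\section{Silting objects which preserve $n$-representation infiniteness}

In this section $\La$ is a basic $n$-representation infinite algebra. For $T\in\DD(\La)$ we put $\Gamma:=\End(T)$ and $\widehat T:=T\otimes^{\mathbb L}_\La\widehat\La$.

\begin{thm}\label{main1}
Let $T$ be an $n$-silting object which satisfies one of the following conditions.
\begin{enumerate}
\item $F^{-k}\La\geq T\geq F^k\La$ for some $k\geq0$.
\item $T$ is an irreducible mutation of $\La$.
\item $T$ is a two-term complex of projective modules and $\widehat\La$ is semiprime.
\end{enumerate}
Then $T$ is tilting and $\Gamma$ is $n$-representation infinite. Moreover, $\widehat T$ is a tilting complex over $\widehat\La$, and $\End(\widehat T)\simeq\widehat\Gamma$ as graded algebras.
\end{thm}

We begin by reformulating the conclusion.

\begin{lem}\label{criterion}
For an $n$-silting object $T$, the following are equivalent.
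\begin{enumerate}
\item[(a)] $T$ is tilting and $\Gamma$ is $n$-representation infinite.
\item[(b)] $T\geq F^{-l}\nu T$ for all $l\geq0$.
\item[(c)] $\widehat T$ is a tilting complex.
\end{enumerate}
If they hold, then $\End(\widehat T)\simeq\widehat\Gamma$ as graded algebras.
\end{lem}

\begin{proof}
By transitivity, $T\geq F^lT$ for all $l\geq0$. Since $\widehat T$ generates the perfect complexes and
\[
\RHom_{\widehat\La}(\widehat T,\widehat T)\simeq\bigoplus_{l\geq0}\RHom_\La(T,F^lT),
\]
the complex $\widehat T$ is silting. Each of the three conditions says that $\Hom(T,F^lT[-j])=0$ for $l\geq0$ and $j>0$. For (c) this follows from the formula above, and for (b) from Serre duality. For (a) it follows because a derived equivalence commutes with $F$.

The formula also identifies $\End(\widehat T)$ with the orbit algebra $\bigoplus_{l\geq0}\Hom(T,F^lT)$. The equivalence $\RHom(T,-)$ carries this to the orbit algebra of $\Gamma$, which is $\widehat\Gamma$, as in \cite[Lemmas 3.9, 3.10]{MY}.
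\end{proof}

Next we treat mutations. Part (1) below is a form of the criterion in \cite{To}.

\begin{prop}\label{mutation}
Let $e\in\La$ be an idempotent, let $Q=e\La$, and let $\Se$ be the Serre subcategory of modules annihilated by $e$. Let $T$ be the left mutation of $\La$ at $(1-e)\La$.
\begin{enumerate}
\item $T$ is $n$-silting if and only if $\tau\Se\subset\Se$.
\item If $T$ is $n$-silting, then it satisfies the conditions of Lemma \ref{criterion} if and only if $\Hom(\tau^l\nu Q,\Se)=0$ for all $l\geq0$.
\item If $\Hom(D\La,\Se)=0$, then $T$ is a tilting module of projective dimension at most one.
\end{enumerate}
\end{prop}

\begin{proof}
The approximation triangle shows that $T\geq x$ if and only if $x\in\DD^{\leq0}$ and $\HH^0x$ is generated by $Q$. This is equivalent to $x\in\DD^{\leq0}$ and $\Hom(x,\Se)=0$.

Let $G$ be $F$ or $F^{-l}\nu$ with $l\geq0$. Then $G$ sends projective modules to modules. Hence $GT\in\DD^{\leq0}$, and $\HH^0GT$ is generated by its direct summand $GQ$. Therefore $T\geq GT$ if and only if $\Hom(GQ,\Se)=0$. This proves (2). It also proves (1), because $\Hom(FQ,S)=\Hom(Q,\tau S)$ for every module $S$.

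Under the assumption of (3) we have $T\geq D\La$ and $T\geq\nu T$. The first inequality says that the two-term complex $T$ is a module. The second says that it is tilting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We verify the conditions of Lemma \ref{criterion}.

(1) The lemma applied to $\La$ gives $\La\geq F^{-l-2k}\nu\La$ for $l\geq0$. Hence
\[
T\geq F^k\La\geq F^{-l-k}\nu\La\geq F^{-l}\nu T.
\]

(2) Using the duality $\RHom(-,\La)$, we may assume that $T$ is a left mutation. Then the category $\Se$ of Proposition \ref{mutation} contains only one simple module $S$, and $\tau S\in\Se$. Let $I$ be injective. If $\tau S=0$, then
\[
\Hom(\tau^lI,S)=\Hom(\tau^{l+1}I,\tau S)=0.
\]
Otherwise $S$ embeds in $\tau S$, and hence in $\tau^{l+1}S$ by left exactness. Since $FI\in\add\La[n]$, we get
\[
\Hom(\tau^lI,S)\subset\Hom(\tau^lI,\tau^{l+1}S)=\Hom(FI,S)=0.
\]
So Proposition \ref{mutation}(2) applies.

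(3) Write $\widehat T=(f\colon P_1\to P_0)$. A morphism $\widehat T\to\widehat T[-1]$ is a map $g\colon P_0\to P_1$ with $fg=0$ and $gf=0$. Since $\widehat T$ is silting, every $h\colon P_1\to P_0$ has the form $fa+bf$, so $ghg=0$. The ring $\End(P_0\oplus P_1)$ is semiprime, and hence $g=0$.
\end{proof}

In the following case the bound on the global dimension is automatic.

\begin{cor}\label{interval}
Every silting object $T$ with $\La\geq T\geq F\La$ is a tilting module, and $\Gamma$ is $n$-representation infinite. Moreover, $\widehat T$ is a tilting $\widehat\La$-module with $\End(\widehat T)\simeq\widehat\Gamma$.
\end{cor}

\begin{proof}
We have $T\geq F\La\geq FT$, so Theorem \ref{main1}(1) applies. For $l\geq0$, the inequalities $\La\geq F^lT\geq F^{l+1}\La\geq D\La$ show that $F^lT$ is a module.
\end{proof}

An $m$-APR tilting module is the sum of a projective module and the $(n-m)$-th syzygy $K_m$ of $FS$, where $S$ is simple projective. It lies in this interval, since $\Ext^j(K_m,F\La)=\Ext^{j+n-m}(S,\La)=0$ for $j>0$. The left mutations in the interval are exactly those covered by \cite{To}.

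\section{A tilting module which does not preserve $n$-representation infiniteness}

From now on $K$ has characteristic zero. To prove Theorem \ref{main2}, we construct a Serre subcategory which satisfies the conditions (1) and (3) of Proposition \ref{mutation}, but not the condition in (2).

\subsection{A module orthogonal to its later translates}

\begin{prop}\label{clock}
There are a $4$-representation infinite algebra $B_0$ and a module $M_0$ with the following properties.
\begin{enumerate}
\item $F^lM_0$ and $F^{-l-1}M_0[1]$ are modules for all $l\geq0$.
\item $\RHom(M_0,M_0)\simeq K\oplus K[-3]$, and $\RHom(M_0,F^lM_0)=0$ for all $l\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\g=\mathfrak{sl}_2$, with two-dimensional representation $V$. Let $U$ be the graded algebra generated in degree one by $\g$ and a central element $z$, subject to $xy-yx=z[x,y]$ for $x,y\in\g$. It is a noetherian Artin-Schelter regular domain of dimension $4$ with Hilbert series $(1-t)^{-4}$ \cite{LS}. Let $\mathcal Q$ be the category of finitely generated graded $U$-modules modulo finite dimensional ones, and let $\OO\in\mathcal Q$ be the image of $U$. We use the following facts \cite{AZ,MM}. We have $\RHom(\OO,\OO(j))=U_j$ for $j\geq-3$. The object $\bigoplus_{j=0}^3\OO(j)$ is tilting. The Serre functor $\nu_{\mathcal Q}$ of $\DD^{\mathrm b}(\mathcal Q)$ is $(-4)[3]$, up to the twist by a graded automorphism of $U$.

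Let $o\in\mathcal Q$ be the image of $U/\g U=K[z]$. A graded automorphism preserves $Kz$, the degree one part of the center, and it preserves the commutator ideal $z\g U$. Hence it preserves $\g U$. So $\nu_{\mathcal Q}^{-1}[3]$ fixes $o$ and sends $\OO(j)$ to $\OO(j+4)$.

For a finite dimensional $\g$-module $E$ and a graded $U$-module $N$, make $E\otimes N$ a $U$-module by
\[
(w\otimes y)z=w\otimes yz,\qquad (w\otimes y)x=wx\otimes yz+w\otimes yx\quad(x\in\g).
\]
This defines an exact functor on $\mathcal Q$ with adjoint $DE\otimes-$ on both sides, and $E\otimes\OO(j)\simeq\OO(j)^{\dim E}$. We have $\RHom(\OO(j),E\otimes o)=E$. The Chevalley-Eilenberg resolution of $o$, with terms $\bigwedge^j\g\otimes\OO(-j)$, together with Whitehead's theorem gives
\begin{equation}\label{CE}
\RHom(o,E\otimes o)\simeq \HH^*(\g,E)\simeq E^{\g}\otimes(K\oplus K[-3]).
\end{equation}

Let $\mathcal C$ be the abelian category of triples $(N_0,N_1,V\otimes N_0\to N_1)$ in $\mathcal Q$. Under Beilinson's equivalence, the line bundle $\OO_{\mathbb P^1}(k)$ corresponds to a $\g$-equivariant Kronecker module, shifted by $[-1]$ if $k<0$. For $k\geq0$ this module is $(S^{k-1}V,S^kV)$. Tensoring with it defines a functor $t_k\colon\DD^{\mathrm b}(\mathcal Q)\to\DD^{\mathrm b}(\mathcal C)$. Each triple has a standard two-term resolution by triples of the form $(N,V\otimes N)$ and $(0,N)$. This resolution and adjunction give
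\begin{equation}\label{tk}
\RHom(t_kN,t_lN')\simeq\RHom\bigl(N,\mathbb R\Gamma(\mathbb P^1,\OO_{\mathbb P^1}(l-k))\otimes N'\bigr).
\end{equation}
In particular $t_k$ is fully faithful. Its image $\DD_k$ satisfies $\Hom(\DD_{k+1},\DD_k)=0$. The categories $\DD_0$ and $\DD_1$ generate $\DD^{\mathrm b}(\mathcal C)$. By the Euler triangles $t_{k-1}N\to t_k(V\otimes N)\to t_{k+1}N$, so do $\DD_k$ and $\DD_{k+1}$ for every $k$.

By \eqref{tk}, the object $\mathcal T=\bigoplus_{k=0}^1\bigoplus_{j=0}^3t_k\OO(j)$ is tilting. Its endomorphism algebra $B_0$ is directed, so it has finite global dimension. We identify $\DD^{\mathrm b}(\mathcal C)$ with $\DD(B_0)$.

By Serre duality, $\nu^{-1}t_kN$ is left orthogonal to $\DD_{k+1}$, so it lies in $\DD_{k+2}$. Moreover, \eqref{tk} gives
\[
\RHom(\nu^{-1}t_kN,t_{k+2}N')\simeq D\RHom(t_{k+2}N',t_kN)\simeq\RHom(\nu_{\mathcal Q}^{-1}N,N')[1]
\]
naturally in $N'$. Hence $F=\nu^{-1}[4]$ sends $t_kN$ to $t_{k+2}(\nu_{\mathcal Q}^{-1}N[3])$. Thus $F^l\mathcal T=\bigoplus t_{k+2l}\OO(j+4l)$, which is a module for $l\geq0$ by \eqref{tk}. So $B_0$ is $4$-representation infinite.

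Put $M_0=t_0o$, so that $F^lM_0=t_{2l}o$ for all $l\in\mathbb Z$. The cohomology of $\OO_{\mathbb P^1}(2l)\oplus\OO_{\mathbb P^1}(2l-1)$ lies in degree $0$ for $l\geq0$ and in degree $1$ for $l<0$. This gives (1). Finally, $\RHom(M_0,F^lM_0)\simeq\HH^*(\g,S^{2l}V)$ for $l\geq0$, so (2) follows from \eqref{CE}.
\end{proof}

We write $M_0^-$ for the non-zero module $F^{-1}M_0[1]$.

\subsection{Good embeddings give higher representation infinite algebras}

Let $A$ and $X$ be $d$-representation infinite algebras. By an \emph{embedding} we mean a fully faithful functor $\Phi=-\otimes_A^{\mathbb L}M\colon\DD(A)\to\DD(X)$, where $M$ is a finite dimensional bimodule.

\begin{df}
Let $\NN(\Phi)$ be the class of objects $a\in\NN_A$ such that $\Phi F^ka\in\NN_X$ for all $k\geq0$. It is closed under $F$ and under extensions. We call $\Phi$ \emph{good} if $\NN(\Phi)$ contains $A$ and $F\Phi^\rr F^kX$ for all $k\geq0$.
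\end{df}

Given an embedding $\Phi$, we put
\[
B:=X\otimes B_0,\qquad \wP:=\Phi(-)\bx M_0\colon\DD(A)\to\DD(B),\qquad
\La_\Phi:=\begin{pmatrix}A&M\otimes M_0\\0&B\end{pmatrix}.
\]
An object $y\in\DD(\La_\Phi)$ has components $y_A$ and $y_B$, and a structure map $\wP y_A\to y_B$. We use the functors $i(b)=(0,b)$, $s(a)=(a,0)$ and $p(a)=(a,\wP a)$. They satisfy $\La_\Phi=pA\oplus iB$ and
\begin{gather*}
\RHom(ib,y)=\RHom(b,y_B),\qquad\RHom(pa,y)=\RHom(a,y_A),\\
\RHom(y,sa)=\RHom(y_A,a).
\end{gather*}
The triangle $i\wP a\to pa\to sa$ shows that $s^\rr y$ is the fiber of $y_A\to\wP^\rr y_B$. In particular, $\RHom(sa,ib)=\RHom(\wP a,b)[-1]$. Serre duality now gives
\begin{equation}\label{nu}
\nu pa=s\nu a,\qquad(\nu ib)_A=\wP^\rr\nu b,\qquad(\nu ib)_B=\nu b,\qquad(\nu sa)_B=\nu\wP a[1].
\end{equation}

\begin{prop}\label{glue}
If $\Phi$ is good, then $\La_\Phi$ is $(d+4)$-representation infinite. Moreover, with $\Xi:=F\wP^\rr[3]$, there are triangles
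\begin{equation}\label{tri}
p\,\Xi b\to Fib\to iFb,\qquad pFa\to Fpa\to iF\wP a.
\end{equation}
\end{prop}

\begin{proof}
The algebra $\La_\Phi$ has finite global dimension. We put $F=\nu^{-1}[d+4]$ on $\DD(\La_\Phi)$. Every object $w$ lies in a triangle $p(w_A)\to w\to i(w')$. Here $w_A$ represents $\RHom(w,s-)$ and $w'$ represents $\RHom(w,i-)$. For $w=\nu^{-1}y$, Serre duality gives $w_A=\nu^{-1}s^\rr y$ and $w'=\nu^{-1}y_B$.

We have $s^\rr ib=\wP^\rr b[-1]$. Since $\Phi$ is fully faithful, the unit $a\to\wP^\rr\wP a$ is the inclusion of $a$ in $a\otimes\RHom(M_0,M_0)=a\oplus a[-3]$. Hence $s^\rr pa=a[-4]$. This proves \eqref{tri}.

By Proposition \ref{clock}(2), we have $\Xi F^l\wP a=0$ for $l\geq1$. So the first triangle gives $F^kiF\wP a=iF^{k+1}\wP a$ for $k\geq0$. If $a\in\NN(\Phi)$, then these objects and $pa$ are modules. Induction on $k$, using the second triangle, shows that $F^kpa$ is a module for all $a\in\NN(\Phi)$ and $k\geq0$. This applies to $a=A$.

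By Proposition \ref{clock}(1) and Serre duality, $\RHom(M_0,F^lB_0)$ is concentrated in degree $3$ for $l\geq0$. So $\Xi F^lB$ is a direct sum of copies of $F\Phi^\rr F^lX$, and it lies in $\NN(\Phi)$. Induction on $k$, using the first triangle, shows that $F^kiF^lB$ is a module for all $k,l\geq0$.

Thus $F^k\La_\Phi$ is a module for all $k\geq0$. The case $k=1$ gives $\gldim\La_\Phi\leq d+4$.
\end{proof}

It is immediate from the definition that an external tensor product of good embeddings is good. We need two more sources of good embeddings. For $g\in\DD(A)$ and $N\in\DD(X)$, Serre duality gives
\begin{equation}\label{rankone}
F\circ\bigl(\RHom(g,-)\otimes N\bigr)^\rr\simeq\RHom(N,-)[d]\otimes g.
\end{equation}

\begin{lem}\label{extend}
Let $\Phi$ be a good embedding and let $N$ be a regular exceptional $X$-module. Assume that $\RHom(N,\Phi-)=0$ and $\Phi^\rr N\simeq D(Ae)[-1]$ for an idempotent $e$. Then there is a good embedding $\Phi'$ with $\RHom(\Phi'-,N)=0$ and a triangle
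\[
ae\otimes N\to\Phi'a\to\Phi a\to ae\otimes N[1],
\]
whose last map is the coevaluation $\Phi a\to D\RHom(\Phi a,N)\otimes N$.
\end{lem}

\begin{proof}
By assumption, $D\RHom_X(M,N)\simeq Ae[1]$ as left $A$-modules. The coevaluation therefore defines an extension of bimodules $0\to Ae\otimes N\to M'\to M\to0$. Let $\Phi'$ be the functor given by $M'$. Since $N$ is exceptional, $\RHom(\Phi'-,N)=0$. Hence
\[
\RHom(\Phi'a,\Phi'a')\simeq\RHom(\Phi'a,\Phi a')\simeq\RHom(\Phi a,\Phi a'),
\]
and $\Phi'$ is an embedding.

Since $N\in\NN_X$, we have $\NN(\Phi)\subset\NN(\Phi')$. By \eqref{rankone}, $F\Phi'^\rr F^kX$ is filtered by $F\Phi^\rr F^kX$ and $\RHom(N,F^kX)[d]\otimes eA$. The latter is a projective module, because $F^{-k-1}N$ is a module. So $\Phi'$ is good.
\end{proof}

\begin{lem}\label{kronecker}
Let $X$ be $1$-representation infinite and connected. Let $\iota\colon\DD(\Theta_r)\to\DD(X)$ be an embedding which sends modules to modules.
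\begin{enumerate}
\item $\iota$ preserves regular modules. The image of a preprojective module has no preinjective summand, and the image of a preinjective module has no preprojective summand.
\item If $y$ is preprojective, then so is $F\iota^\rr y$.
\end{enumerate}
In particular, $\iota$ is good.
\end{lem}

\begin{proof}
(1) An indecomposable regular module has self-extensions. Hence so does its image, which is therefore regular. The remaining assertions follow from the non-zero maps to and from regular modules.

(2) By (1), $\RHom(\Theta_r,F\iota^\rr y)=\RHom(\iota D\Theta_r,y)[1]$ is concentrated in degree $0$. So $F\iota^\rr y$ is a module. For regular $R$ we have $\Hom(R,F\iota^\rr y)=\Hom(\iota\tau R,y)=0$. Hence this module is preprojective.
\end{proof}

\subsection{Construction of a good embedding}

We use three path algebras.

\smallskip
\noindent\emph{The algebra $C$.} Its quiver has arrows $u\to m\to v$ and $u\to v$. Let $S_1$ be the simple module at $m$, and let $S_0$ be the two-dimensional indecomposable module supported on the arrow $u\to v$. These modules are regular and exceptional, and $\tau$ interchanges them. Let $L_u,L_v$ be the projective modules at $u,v$. For $L\in\{L_u,L_v\}$ we have
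\begin{equation}\label{tube}
\begin{gathered}
\RHom(L,S_0)=K,\qquad\RHom(L,S_1)=0=\RHom(S_0,L),\\
\RHom(S_0,S_1)=K[-1]=\RHom(S_1,S_0).
\end{gathered}
\end{equation}
Let $\jmath\colon\DD(\Theta_2)\to\DD(C)$ be the embedding with $\jmath P_u=L_u$ and $\jmath P_v=L_v$. It places the identity map on $u\to m$, so it sends modules to modules.

\smallskip
\noindent\emph{The algebra $W'$.} Its quiver is $u'\rightrightarrows u\rightrightarrows v$. Let $\iota'\colon\DD(\Theta_2)\to\DD(W')$ be extension by zero to $u'$. The simple module $\Sigma'=\iota'I_u$ is exceptional. It is regular, by Lemma \ref{kronecker}(1) applied to both Kronecker subquivers.

\smallskip
\noindent\emph{The algebra $W$.} Its quiver consists of a path $u\to w_3\to w_2\to w_1\to v$, an arrow $w_2\to v$, and two arrows $u\to v$. Let $\Sigma_k$ be the simple module at $w_k$. Let $R$ be the two-dimensional indecomposable module supported on $w_2\to w_1$. These modules are exceptional, and
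\begin{equation}\label{RS}
\RHom(R,\Sigma_2)=K,\qquad\RHom(\Sigma_2,R)=0.
\end{equation}
They are regular over the quotient algebra of type $\widetilde A_4$ given by the path and one arrow $u\to v$. Hence they are not directing, so they are regular over $W$.

\smallskip
Let $a$ be a $\Theta_4$-module, with maps $\alpha,\beta,\gamma,\delta\colon a_u\to a_v$. We define two $W$-modules $\iota_va$ and $\iota_ua$. In both, the two arrows $u\to v$ act by $\gamma$ and $\delta$. The remaining data are
\begin{align*}
\iota_va:&\quad a_u\xrightarrow{1}a_u\xrightarrow{1}a_u\xrightarrow{1}a_u\xrightarrow{\alpha}a_v,&&\beta\text{ on }w_2\to v,\\
\iota_ua:&\quad a_u\xrightarrow{(\alpha,\beta)}a_v^2\xrightarrow{1}a_v^2\xrightarrow{\mathrm{pr}_1}a_v\xrightarrow{1}a_v,&&\mathrm{pr}_2\text{ on }w_2\to v.
\end{align*}
There is a natural map $\eta\colon\iota_v\to\iota_u$ which is the identity at $u$ and $v$. Let $\kappa$ be its cone. Put $G_1=P_u/\alpha\Theta_4$ and $G_2=P_u/(\alpha,\beta)\Theta_4$. These modules are regular, with dimension vectors $(1,3)$ and $(1,2)$. Looking at the vertices $w_k$, we see that $\kappa$ is filtered by the three functors
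\begin{equation}\label{kappa}
\RHom(G_1,-)[1]\otimes\Sigma_1,\qquad\RHom(G_2,-)[1]\otimes\Sigma_2,\qquad\RHom(G_2,-)[1]\otimes\Sigma_3.
\end{equation}
The standard complex computing $\RHom$ between representations shows that $\iota_v$ is an embedding. It also gives, for all $k$,
\begin{equation}\label{perp}
\begin{gathered}
\RHom(\iota_va,\Sigma_k)=0=\RHom(\Sigma_k,\iota_ua),\\
\RHom(\iota_ua,\Sigma_2)=0,\qquad\RHom(\iota_ua,\Sigma_1)=D(a_v)[-1].
\end{gathered}
\end{equation}
By the first line, $\eta$ induces isomorphisms
\[
\RHom(\iota_va,\iota_va')\simeq\RHom(\iota_va,\iota_ua')\simeq\RHom(\iota_ua,\iota_ua').
\]
Hence $\iota_u$ is an embedding. For the same reason we obtain an embedding
\[
\Phi_1\colon\DD(\Theta_2\otimes\Theta_4)\to\DD(C\otimes W),\qquad P_v\bx a\mapsto L_v\bx\iota_va,\quad P_u\bx a\mapsto L_u\bx\iota_ua,
\]
which sends $f\bx1$ to $\jmath f\bx\eta$ for $f\colon P_v\to P_u$. Put $\lambda_u=\RHom(P_u,-)\otimes L_u$ and $\lambda_v=D\RHom(-,P_v)\otimes L_v$. Then $\eta$ gives two triangles of bimodule complexes
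\begin{equation}\label{two}
\jmath\bx\iota_v\to\Phi_1\to\lambda_u\bx\kappa,\qquad\qquad\Phi_1\to\jmath\bx\iota_u\to\lambda_v\bx\kappa.
\end{equation}

\begin{lem}
The embedding $\Phi_1$ is good.
\end{lem}

\begin{proof}
We first show that $\alpha$ acts injectively on $F^lG_k$ for $l\geq1$. Say that a $\Theta_4$-module $a$ has property $(*)$ if every non-zero element of $a_u$ has non-zero image under at least two of the four arrows. Both $G_k$ have this property. The reflection functor replaces $a$ by the four coordinate maps $a_v\to a_v^4/a_u$. If $(*)$ holds, then each of these maps is injective, so $(*)$ holds again. The claim follows, since $F$ is the square of the reflection functor.

Let $b$ be a preprojective $\Theta_2$-module, and let $a$ be either preprojective or $F^lG_k$ with $l\geq1$. Then $\Hom(G_2,a)\subset\Hom(G_1,a)=\ker\alpha=0$. So $\kappa a$ is a regular module by \eqref{kappa}. The first triangle in \eqref{two} and Lemma \ref{kronecker}(1) give $\Phi_1(b\bx a)\in\NN_{C\otimes W}$. The object $\Phi_1(P_u\bx G_k)=L_u\bx\iota_uG_k$ also lies in $\NN_{C\otimes W}$. Hence $\NN(\Phi_1)$ contains $P_u\bx G_k$ and all external products of two preprojective modules.

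Now let $x$ and $y$ be preprojective modules over $C$ and $W$. By the first triangle in \eqref{two}, \eqref{kappa} and \eqref{rankone}, the object $F\Phi_1^\rr(x\bx y)$ is filtered by $F\jmath^\rr x\bx F\iota_v^\rr y$ and by objects
\[
\RHom(L_u,x)\otimes\RHom(\Sigma_l,y)[1]\otimes(P_u\bx G_k).
\]
The former is a product of preprojective modules by Lemma \ref{kronecker}(2). The latter are direct sums of copies of $P_u\bx G_k$, since $\Hom(\Sigma_l,y)=0$. So all of them lie in $\NN(\Phi_1)$.
\end{proof}

We now apply Lemma \ref{extend} twice. Let $I:=I_u\bx I_v$, an indecomposable injective $\Theta_2\otimes\Theta_4$-module. By \eqref{tube} and \eqref{perp},
\[
\RHom(S_0\bx R,\Phi_1-)=0,\qquad\Phi_1^\rr(S_0\bx R)=I[-1].
\]
So we obtain a good embedding $\Phi_2$, which is an extension of $\Phi_1$ by copies of $S_0\bx R$. By \eqref{perp}, $\Phi_1^\rr$ annihilates $S_0\bx\Sigma_2$ and $S_1\bx\Sigma_2$. Hence \eqref{tube} and \eqref{RS} give
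\[
\Phi_2^\rr(S_0\bx\Sigma_2)=I,\qquad\Phi_2^\rr(S_1\bx\Sigma_2)=I[-1],\qquad\RHom(S_0\bx\Sigma_2,\Phi_2-)=0.
\]
Define two $5$-representation infinite algebras
\[
A:=(\Theta_2\otimes\Theta_4)^{\otimes2}\otimes\Theta_2,\qquad X:=(C\otimes W)^{\otimes2}\otimes W'.
\]
The embedding $\Phi_3:=\Phi_2\bx\Phi_2\bx\iota'\colon\DD(A)\to\DD(X)$ is good. The module
\[
N:=(S_0\bx\Sigma_2)\bx(S_1\bx\Sigma_2)\bx\Sigma'
\]
is regular and exceptional. It satisfies $\RHom(N,\Phi_3-)=0$ and $\Phi_3^\rr N=(I\bx I\bx I_u)[-1]$. Let $\Phi$ be the good embedding given by Lemma \ref{extend} for $\Phi_3$ and $N$.

To describe $\Phi$, we reorder the factors as $X=Y\otimes Z$, with $Y=C\otimes C$ and $Z=W\otimes W\otimes W'$. The $Y$-modules
\[
E_1:=S_0\bx S_1,\qquad E_2:=S_1\bx S_0
\]
are exceptional and are interchanged by $F$. We have $N=E_1\bx\Sigma$, where $\Sigma=\Sigma_2\bx\Sigma_2\bx\Sigma'$ is a simple $Z$-module. For $c=1,2$, let
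\[
h_c:=D\RHom_Y(-,E_c)\colon\DD(X)\to\DD(Z),
\]
the left adjoint of $E_c\bx-$. Then $h_c\DD^{\leq0}\subset\DD^{\leq0}$ and $h_2F^{-1}=F^{-1}h_1$. Let $\Omega$ be the set consisting of the two vertices $(u,m)$ and $(m,u)$ of $Y$.

\begin{lem}\label{props}
Put $J:=F^{-1}\Phi(DA)$.
\begin{enumerate}
\item $h_c(\Phi A)\in\DD^{\leq-1}$ for $c=1,2$.
\item $J$ is a module, and $\Hom_Y(S_\omega,J)=0$ for the simple $Y$-modules $S_\omega$ with $\omega\in\Omega$.
\item $\HH^0(h_2J)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $\Phi_3A$ is filtered by modules $x\bx x'\bx z$ with $x,x'\in\{L_u,L_v,S_0\}$ and $z\in\md Z$. By \eqref{tube}, $h_c\Phi_3A$ is concentrated in degree $-1$. Further, $h_1N=\Sigma$ and $h_2N=\Sigma[2]$. This proves the assertion for $c=2$. It also shows that $h_1\Phi A\in\DD^{\leq0}$, and that $\HH^0(h_1\Phi A)$ is a quotient of a direct sum of copies of $\Sigma$. This quotient is zero, because $\Sigma$ is simple and $\RHom(h_1\Phi A,\Sigma)=\RHom(\Phi A,N)=0$.

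(2) Let $b$ and $a$ be injective modules over $\Theta_2$ and $\Theta_4$. Then $\lambda_vb\in\add L_v[1]$, and $\kappa a[-1]$ is a regular module by \eqref{kappa}. By the second triangle in \eqref{two} and Lemma \ref{kronecker}(1), the object $F^{-1}\Phi_2(b\bx a)$ is filtered by the modules
\[
\nu L_v\bx\tau(\kappa a[-1]),\qquad\tau\jmath b\bx\tau\iota_ua,\qquad S_1\bx\tau R.
\]
None of their $C$-factors has the simple injective module at $u$ as a direct summand. So none has it as a submodule. The same is true of the two $C$-factors of $F^{-1}N=S_1\bx S_0\bx\tau\Sigma$. Since $F^{-1}\iota'D\Theta_2$ is a module, the assertion follows.

(3) It suffices to show that $\HH^0(F^{-1}h_1\Phi a)\neq0$ for the injective module $a=I\bx I\bx I_v$. For $c=0,1$, put $g_c=D\RHom_C(-,S_c)\colon\DD(C\otimes W)\to\DD(W)$. By \eqref{tube} we have $g_1\Phi_1=0$, so $g_1\Phi_2I=R[1]$. Hence
\[
h_1\Phi_3a=(g_0\Phi_2I\bx R\bx\iota'I_v)[1].
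\]
By adjunction, $h_1$ sends the coevaluation of $\Phi_3a$ with respect to $N$ to the coevaluation of $h_1\Phi_3a$ with respect to $\Sigma$. Therefore $h_1\Phi a$ is the cone of the external product of the three coevaluations
\[
f_1\colon g_0\Phi_2I\to\Sigma_2,\qquad f_2\colon R\to\Sigma_2,\qquad f_3\colon\iota'I_v\to\Sigma'^{\,2}.
\]
After applying $F^{-1}$, the three targets are non-zero modules and the three sources lie in $\DD^{\leq0}$. For the first source this holds because $F^{-1}g_0\Phi_2I=g_1F^{-1}\Phi_2I$, and $F^{-1}\Phi_2I$ is a module by the proof of (2). So $\HH^0(F^{-1}h_1\Phi a)$ is the cokernel of the tensor product of the three maps $\HH^0(F^{-1}f_k)$.

Now $f_3$ is surjective, and its kernel is the simple projective $W'$-module $P$ at $v$. Since $F^{-1}P=\nu P[-1]$ and $F^{-1}\iota'I_v$ is a module, the cokernel of $\HH^0(F^{-1}f_3)$ is $\nu P\neq0$. Hence the tensor product is not surjective.
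\end{proof}

\subsection{Proof of Theorem \ref{main2}}

By Proposition \ref{glue}, the algebra $\La_\Phi$ is $9$-representation infinite. Write $B=Y\otimes\widetilde Z$ with $\widetilde Z=Z\otimes B_0$. We use the notation $h_c$ also for the left adjoint $\DD(B)\to\DD(\widetilde Z)$ of $E_c\bx-$. Note that
\begin{equation}\label{J}
F^{-1}\wP(DA)[1]=J\bx M_0^-.
\end{equation}

\smallskip
\noindent\emph{Step 1: the algebra $\La$.} We make one mutation, so that the modules $E_c$ become simple. For $\omega\in\Omega$, let $Q_\omega$ be the projective cover of the radical of the projective $Y$-module $P_\omega$. Let $P_\omega^\flat$ be the fiber of $Q_\omega\to P_\omega$. No arrow of $Y$ joins two vertices of $\Omega$, and $\Hom(pA,iB)=0$. Hence
\[
T_0:=pA\oplus i(Y^\flat\bx\widetilde Z),\qquad\text{where}\quad Y^\flat:=\bigoplus_{\omega\notin\Omega}P_\omega\oplus\bigoplus_{\omega\in\Omega}P^\flat_\omega,
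\]
is a right mutation of $\La_\Phi$. In particular, $T_0$ is silting and $T_0\geq\La_\Phi$. It lies in $\DD^{\leq1}$, and $\HH^1T_0=ib$ with $b=\bigoplus_{\omega\in\Omega}S_\omega\bx\widetilde Z$.

We claim that $Fib\in\DD^{\leq-1}$. We have $Fb\in\DD^{\leq-1}$, since the simple $C$-module at $u$ is injective. By Serre duality and \eqref{J},
\[
\RHom(A,\Xi b)=\RHom(\wP DA,b)[8]=D\RHom(b,J\bx M_0^-),
\]
and this lies in $\DD^{\leq-1}$ by Lemma \ref{props}(2). The claim now follows from \eqref{tri}.

Therefore $\La_\Phi\geq FT_0\geq F\La_\Phi$. By Corollary \ref{interval}, $T_0$ is tilting and $\La:=\End(T_0)$ is $9$-representation infinite. We identify $\DD(\La)$ with $\DD(\La_\Phi)$ by means of $\RHom(T_0,-)$.

\smallskip
\noindent\emph{Step 2: the Serre subcategory.} The module $E_1$ is supported on the arrow $(u,m)\to(v,m)$, which acts invertibly. Hence $\RHom(P^\flat_\omega,E_1)=0$ for both $\omega\in\Omega$. So $\RHom(Y^\flat,E_1)$ is one-dimensional, and it comes from the summand $P_{(v,m)}$ in degree $0$. The same holds for $E_2$ and $P_{(m,v)}$.

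Thus the objects $i(E_c\bx z)$, for $c=1,2$ and $z$ a simple $\widetilde Z$-module, are exactly the simple $\La$-modules belonging to the summand $i((P_{(v,m)}\oplus P_{(m,v)})\bx\widetilde Z)$ of $T_0$. Let $T$ be the left mutation of $\La$ at this summand. Let $Q$ be the complementary summand, and let $\Se$ be as in Proposition \ref{mutation}. Then $pA\in\add Q$, and $\Se$ contains $i(E_c\bx z)$ for every $\widetilde Z$-module $z$.

By Lemma \ref{props}(1) and adjunction,
\begin{equation}\label{vanish}
\RHom(\wP a,E_c\bx z)\in\DD^{\geq1}\qquad\text{for }a\in\DD^{\leq0}(A),\ z\in\DD^{\geq0}(\widetilde Z).
\end{equation}
Let $y$ be a $\La$-module, and let $b=E_c\bx z$ with $z$ a module. Then $y_A$ is an $A$-module, so $\RHom(sy_A,ib)\in\DD^{\geq2}$ by \eqref{vanish}. The triangle $iy_B\to y\to sy_A$ gives
\begin{equation}\label{hom}
\Hom(y,ib)\simeq\Hom(y_B,b).
\end{equation}

\smallskip
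\noindent\emph{Step 3: the three conditions.} Let $b=E_c\bx z$ with $z$ a module, and write $\{c,c'\}=\{1,2\}$.

(a) \emph{We have $\tau\Se\subset\Se$.} By \eqref{nu}, the $B$-component of $F^{-1}ib$ is $E_{c'}\bx F^{-1}z$. Its $A$-component is $\wP^\rr(E_{c'}\bx F^{-1}z)$, which lies in $\DD^{\geq1}$ by \eqref{vanish}. Hence $\Hom(Q,F^{-1}ib)=0$, that is, $\tau(ib)\in\Se$. Since $\tau$ is left exact, the assertion follows.

(b) \emph{We have $\Hom(D\La,\Se)=0$.} The module $D\La$ corresponds to $\nu T_0$. By \eqref{nu}, its $B$-component is $\nu Y^\flat\bx D\widetilde Z$. The complex $\RHom(\nu Y^\flat,E_c)=\RHom(Y^\flat,E_{c'})[-2]$ is concentrated in degree $2$. So $\Hom(D\La,ib)=0$ by \eqref{hom}.

(c) \emph{We have $\Hom(\tau\nu Q,\Se)\neq0$.} The module $\tau\nu Q$ has the direct summand $y=F^{-1}\nu pA=F^{-1}sDA$. By \eqref{nu} and \eqref{J}, we have $y_B=J\bx M_0^-$. By Lemma \ref{props}(2) and (3), the object $h_2y_B=h_2J\bx M_0^-$ lies in $\DD^{\leq0}$, and $z:=\HH^0(h_2y_B)$ is non-zero. By \eqref{hom},
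\[
\Hom(y,i(E_2\bx z))\simeq\Hom(h_2y_B,z)\neq0.
\]

\smallskip
\noindent\emph{Step 4: conclusion.} By (a), (b) and Proposition \ref{mutation}, $T$ is a tilting module of projective dimension at most one, and $\Gamma=\End_\La(T)$ has global dimension at most $9$. By (c), $\Gamma$ is not $9$-representation infinite. In particular, $T$ is not projective. If $\gldim\Gamma\leq8$, then $T\geq FT[-1]$. This would give
\[
\La\geq T\geq F^2T[-2]\geq F^2\La[-1],
\]
which is impossible because $F^2\La$ is a non-zero module. So $\gldim\Gamma=9$.

For $n>9$, put $\Theta=\Theta_2^{\otimes(n-9)}$, and take the algebra $\La\otimes\Theta$ and the module $T\bx\Theta$. This is again a left mutation and a tilting module of projective dimension one. Its endomorphism algebra $\Gamma\otimes\Theta$ has global dimension $n$. It is not $n$-representation infinite, since $F^l\Gamma\bx F^l\Theta$ is a module only if $F^l\Gamma$ is. \qed

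\begin{rem}
The module $T$ satisfies none of the conditions of Theorem \ref{main1}. Thus irreducibility cannot be dropped from (2), and semiprimeness cannot be dropped from (3). In particular, the bimodule Calabi-Yau algebra $\widehat\La$ is not semiprime. By Lemma \ref{criterion} and its proof, $\widehat T$ is a two-term silting complex over $\widehat\La$ which is not tilting.
\end{rem}

\end{document}
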